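\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\CA}{{\cal A}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}

\begin{document}

\begin{center}
{\bf\Large The General IIB PP-Wave with Extra Supersymmetries}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine locally all IIB backgrounds with a parallel null vector and null NS-NS and R-R fluxes which admit at least one extra Killing spinor. Nothing is assumed about the transverse metric, the coordinate dependence of the fields, or the form of the spinor. The general solution is given in closed form by an eight-manifold with parallel spinors and two free solutions of its Dirac equation, and it obeys all field equations automatically. For five-form flux and flat transverse space, we show that more than four extra Killing spinors force a static plane wave, and we count the Killing spinors of every plane wave. The possible numbers above sixteen are 18, 20, 24 and 32. The waves with 18 form a 21-parameter family, whose generic member rotates. With three-form flux, we give plane waves with exactly 17, 19 and 22 supersymmetries.
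\end{abstract}

\section{Introduction}

The maximally supersymmetric IIB plane wave \cite{BFHP}, on which the string can be solved \cite{Metsaev} and compared with gauge theory \cite{BMN}, raised the question of which other waves have unusually many supersymmetries. Every plane wave has sixteen standard Killing spinors. Any further ones are called extra, and they are the ones realised linearly on the light-cone string. Many examples were constructed in \cite{CLP,GH,CHKW,BR,Michelson}.

Several general facts about the number $N$ of Killing spinors are now known. Backgrounds with $N>16$ are locally homogeneous \cite{FH}. IIB backgrounds with $N>28$ are locally maximally supersymmetric \cite{GGPR}. Those with $N=28$ are locally the waves of \cite{BR}, and with five-form flux alone $N>26$ implies maximal supersymmetry \cite{GGP28}. For small $N$ there is a description by $G$-structures \cite{GGP5,review}, which in general leaves non-linear equations to be solved.

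The closest earlier works deal with pp-waves directly. Sakaguchi \cite{S} considered
\begin{equation}
ds^2=2\,du\,dv+H(u,x)\,du^2+dx^mdx^m,\qquad F_5=8\,du\wedge\xi(u,x),
\label{pp}
\end{equation}
with $\xi$ a self-dual four-form on $\RR^8$; the factor 8 adapts his $\xi$ to our conventions. Assuming that an extra Killing spinor is at most linear in $x$ (``non-harmonic''), he reduced (\ref{pp}) to $H=A_{mn}(u)x^mx^n$ and $\xi=\xi(u)$. With a further ansatz of commuting projectors, he found that $A$ and $\xi$ are constant and obtained families with 18, 20, 24 and 32 supersymmetries. The largest has seven parameters.

Maldacena and Maoz \cite{MM} allowed $x$-dependent five-forms and curved transverse spaces, for fields independent of $u$. Kim \cite{Kim} added an R-R three-form and found the solutions with $(1,1)$ and $(2,2)$ worldsheet supersymmetry. Blau, Meessen and O'Loughlin \cite{BMO} showed in eleven dimensions that the projector ansatz misses time-dependent waves. They used the Killing vector built from an extra spinor to prove homogeneity, and we borrow this idea.

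In this paper we remove both assumptions of \cite{S}. We also allow all null fluxes and an arbitrary metric with a parallel null vector. Theorem \ref{T1} states that every such background with an extra Killing spinor is of the form
\begin{equation}
ds^2=2\,du\,(dv+k)-|y|^2du^2+g,\qquad H_3=dy\wedge du,
\label{intro}
\end{equation}
with R-R fluxes given explicitly by $\nabla y$ and $dk$. The one-forms $y-k$ and $y+k$ correspond to two arbitrary solutions of the Dirac equation of the transverse metric $g$. In particular, all plane waves with $N>16$ are parametrised by algebraic data.

For the backgrounds (\ref{pp}), Theorem \ref{T2} gives a sharp form of the uniqueness theorem and the exact number of Killing spinors of every plane wave with extra supersymmetry. It shows that the lists of \cite{S} are complete for $N=24$ and $32$, but not for $N=18$ and $20$.

Section 2 reduces the Killing spinor equations to eight dimensions, and section 3 solves them. The counting for five-form flux is done in section 4. Section 5 contains explicit backgrounds, and section 6 a summary and open questions.

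\section{Killing spinor equations}

All statements are local. A \emph{null-flux wave} is a bosonic IIB configuration with a parallel null vector $\ell$, dual to $du$, in which each of $d\phi,F_1,H_3,F_3,F_5$ is annihilated by $du\wedge$ and by $\iota_\ell$. The field equations are not assumed. In the string frame conventions of \cite{BR}, a doublet $\varepsilon=(\varepsilon_1,\varepsilon_2)$ of Majorana--Weyl spinors is Killing if
\begin{align}
&\Big[\nabla_M-\tfrac18H_{MNP}\Gamma^{NP}\sigma_3
+\tfrac18e^\phi\big(\slashed F_1i\sigma_2+\slashed F_3\sigma_1+\tfrac12\slashed F_5i\sigma_2\big)\Gamma_M\Big]\varepsilon=0,
\label{grav}\\
&\Big[\slashed\partial\phi-\tfrac12\slashed H_3\sigma_3-e^\phi\slashed F_1i\sigma_2-\tfrac12e^\phi\slashed F_3\sigma_1\Big]\varepsilon=0.
\label{dil}
\end{align}

Take a frame with $ds^2=2e^+e^-+e^me^m$ and $e^-=du$, and write
\begin{equation}
\varepsilon=\chi-\tfrac12\Gamma_+\Psi,\qquad \Gamma_-\chi=\Gamma_-\Psi=0.
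\end{equation}
On the kernel of $\Gamma_-$ the $\Gamma_m$ act as real symmetric matrices $\gamma_m$. The components $\chi_i$ and $\Psi_i$, $i=1,2$, lie in the eight-dimensional chiral spaces $S_-$ and $S_+$, respectively. A Killing spinor is \emph{standard} if $\chi=0$ and \emph{extra} otherwise. Extra Killing spinors are counted modulo standard ones.

We parametrise the fluxes by
\begin{equation}
H_3=du\wedge h_{mn}e^m\wedge e^n,\quad F_3=du\wedge f_{mn}e^m\wedge e^n,\quad F_5=8\,du\wedge\xi,
\end{equation}
and define
\begin{equation}
\hat h=\tfrac14h_{mn}\gamma_m\gamma_n,\qquad
\Theta=\tfrac1{4!}\xi_{m_1\cdots m_4}\gamma_{m_1\cdots m_4},\qquad
p=(\hat f+\Theta)|_{S_+}.
\end{equation}
The hat is used in the same way for any antisymmetric matrix. Self-duality means that $\Theta$ vanishes on $S_-$. On $S_+$, $\hat f$ is an arbitrary antisymmetric matrix and $\Theta$ an arbitrary traceless symmetric one. Thus $F_3$ and $F_5$ together are the same as a traceless matrix $p$.

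For $\eta\in S_-$ let $T_\eta:\RR^8\to S_+$ be the map $x\mapsto x^m\gamma_m\eta$. It satisfies
\begin{equation}
T_\eta^tT_\eta=|\eta|^2,\qquad \hat h\,T_\eta=T_\eta h+T_{\hat h\eta}.
\label{T}
\end{equation}
We put $T_i=T_{\chi_i}$. For a matrix $M$, we write $M_s$ and $M_a$ for its symmetric and antisymmetric parts, and $|M|^2=\tr M^tM$. Transverse vectors are identified with one-forms, $(\nabla y)_{mn}=\nabla_ny_m$, and a dot denotes $\partial_u$.

Every slashed flux contains a factor $\Gamma_+$, so (\ref{grav}) gives $\nabla_\ell\varepsilon=0$. It also implies that
$K^M=\bar\varepsilon_1\Gamma^M\varepsilon_1+\bar\varepsilon_2\Gamma^M\varepsilon_2$
is a Killing vector \cite{FHM}. Up to fixed non-zero factors,
\begin{equation}
K^-\propto|\chi|^2,\qquad K_m\propto (T_1^t\Psi_1+T_2^t\Psi_2)_m .
\label{K}
\end{equation}
Since $\nabla_\ell K=0$, the vectors $K$ and $\ell$ commute, and the Killing equation shows that $K^-$ is constant. For an extra Killing spinor, $\chi$ therefore vanishes nowhere.

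With $F_1=F_u\,du$, equation (\ref{dil}) becomes
\[
(\dot\phi-e^\phi F_u\,i\sigma_2-2\hat h\sigma_3-2e^\phi\hat f\sigma_1)\chi=0 .
\]
The matrices $i\sigma_2$, $\hat h\sigma_3$ and $\hat f\sigma_1$ are antisymmetric. Inner products with $\chi$ and $i\sigma_2\chi$ then give $\dot\phi=F_u=0$. We use the $SL(2,\RR)$ symmetry \cite{Schwarz} to set both scalars to zero. A residual $SO(2)$ remains, which rotates $(\varepsilon_1,\varepsilon_2)$ and mixes $H_3$ with $F_3$.

It will be enough to consider metrics
\begin{equation}
ds^2=2\,du\,(dv+k)+H(u,x)\,du^2+g,
\label{metric}
\end{equation}
where the eight-dimensional metric $g$ and the one-form $k$ do not depend on $u$ or $v$. Let $e^m$ be a frame of $g$, let $e^+=dv+k+\frac12Hdu$, and put $\omega=(\nabla k)_a$. The spin connection is
\begin{equation}
w^+{}_m=\tfrac12\nabla_mH\,e^--\omega_{mn}e^n,\qquad w_{mn}=w^{(g)}_{mn}+\omega_{mn}e^- .
\label{conn}
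\end{equation}
From now on $\nabla$ is the connection of $g$. We insert (\ref{conn}) in (\ref{grav}) and (\ref{dil}) and separate the two light-cone chiralities. The result is that $\varepsilon$ is independent of $v$ and
\begin{align}
&\nabla\chi_i=0,\qquad \dot\chi_1=(\hat h-\hat\omega)\chi_1,\qquad \dot\chi_2=-(\hat h+\hat\omega)\chi_2,
\label{E1}\\
&\nabla\Psi_1=p\,T_2-T_1(\omega+h),\qquad \nabla\Psi_2=-p^tT_1-T_2(\omega-h),
\label{E2}\\
&\dot\Psi_1+(\hat\omega-\hat h)\Psi_1+p\Psi_2=\tfrac12T_1\nabla H,\qquad
\dot\Psi_2+(\hat\omega+\hat h)\Psi_2-p^t\Psi_1=\tfrac12T_2\nabla H,
\label{E3}\\
&\hat h\chi_1+\hat f\chi_2=0,\qquad \hat f\chi_1-\hat h\chi_2=0.
\label{E4}
\end{align}
In (\ref{E2}), $\nabla\Psi_i$ is the map $x\mapsto x^n\nabla_n\Psi_i$.

\section{Uniqueness}

We begin with an algebraic fact. Let $\chi_1,\chi_2$ be unit spinors, so that $T_1,T_2$ are orthogonal. Let $p=p_0+\hat f+\Theta$ be any matrix on $S_+$, with $p_0$ a scalar, and put
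\[
q=T_1^t\,p\,T_2 .
\]
We claim that \emph{$p_0=0$ and (\ref{E4}) hold if and only if}
\begin{equation}
\tr q=0,\qquad (\hat h-\hat q_a)\chi_1=0,\qquad(\hat h+\hat q_a)\chi_2=0.
\label{alg}
\end{equation}
To prove this, contract the identities $p\gamma_n\chi_2=q_{mn}\gamma_m\chi_1$ and $p^t\gamma_n\chi_1=q_{nm}\gamma_m\chi_2$ with $\gamma_n$. Since $\gamma_n\hat f\gamma_n=4\hat f$ and $\gamma_n\Theta\gamma_n=0$, we obtain
\begin{equation}
(8p_0+4\hat f)\chi_2=(\tr q-4\hat q_a)\chi_1,\qquad
(8p_0-4\hat f)\chi_1=(\tr q+4\hat q_a)\chi_2.
\label{Fierz}
\end{equation}
If $p_0=0$ and (\ref{E4}) holds, these read
\[
\big(\tr q+4(\hat h-\hat q_a)\big)\chi_1=0,\qquad \big(\tr q+4(\hat h+\hat q_a)\big)\chi_2=0 .
\]
Hatted matrices are antisymmetric, so (\ref{alg}) follows. Conversely, if (\ref{alg}) holds, the right sides of (\ref{Fierz}) are $-4\hat h\chi_1$ and $-4\hat h\chi_2$. Pair the first equation with $\chi_2$ and the second with $\chi_1$, and add. This gives $p_0=0$, and (\ref{Fierz}) becomes (\ref{E4}).

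Now let a null-flux wave have an extra Killing spinor. Because $[K,\ell]=0$ and $K^-$ is a non-zero constant, there are coordinates in which $\ell=\partial_v$ and $K$ is a constant multiple of $\partial_u$. The metric then has the form (\ref{metric}) with $\dot H=0$, and $K_m=0$.

By (\ref{E1}), $|\chi_1|$ and $|\chi_2|$ are constant. An $SO(2)$ rotation of the doublet by $\pi/2$ interchanges them, so some constant rotation makes them equal. We normalise both to 1. By (\ref{K}) there is a vector field $y$ with
\begin{equation}
\Psi_1=-T_1y,\qquad \Psi_2=T_2y.
\label{Psi}
\end{equation}
Equations (\ref{E2}) become $-\nabla y=q-\omega-h$ and $\nabla y=-q^t-\omega+h$, that is,
\begin{equation}
h=(\nabla y)_a,\qquad q=\omega-(\nabla y)_s .
\label{hq}
\end{equation}
By (\ref{alg}), the dilatino equation is now equivalent to
\begin{equation}
\dv y=0,\qquad(\hat h-\hat\omega)\chi_1=0,\qquad(\hat h+\hat\omega)\chi_2=0,
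\label{inst}
\end{equation}
and (\ref{E1}) gives $\dot\chi_i=0$. Using (\ref{T}), (\ref{hq}) and (\ref{inst}), the two equations (\ref{E3}) reduce to
\begin{equation}
\mp\dot y-(\nabla y)^ty=\tfrac12\nabla H.
\end{equation}
Hence $\dot y=0$ and $H=-|y|^2$, after a constant has been absorbed in $v$.

A shift of $v$ by a function of $x$ sets $\dv k=0$. For any vector field $z$,
\[
\slashed\nabla(T_iz)=\big(\dv z-4\widehat{(\nabla z)_a}\,\big)\chi_i ,\qquad \slashed\nabla=\gamma_m\nabla_m .
\]
So (\ref{inst}) and $\dv k=0$ together say exactly that
\begin{equation}
\slashed\nabla\Phi_1=\slashed\nabla\Phi_2=0,\qquad \Phi_1=T_1(y-k),\quad\Phi_2=T_2(y+k).
\label{Dirac}
\end{equation}

Conversely, start from parallel unit spinors $\chi_1,\chi_2$ of a metric $g$ and any two solutions $\Phi_1,\Phi_2$ of the Dirac equation. Define $y$ and $k$ by (\ref{Dirac}), put $H=-|y|^2$, and define $h$ and $p=T_1qT_2^t$ by (\ref{hq}). Then (\ref{alg}) holds, so $p$ is traceless and defines $F_3$ and $F_5$. The calculation above shows that (\ref{Psi}) solves (\ref{E1})--(\ref{E4}).

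It remains to check the field equations. The scalar sources and Chern--Simons terms vanish for null fluxes. What is left is that $h$, $f$ and $\xi$ be closed and co-closed, together with the Einstein equations
\begin{equation}
{\rm Ric}(g)=0,\qquad\nabla_n\omega_{mn}=0,\qquad-\tfrac12\triangle H+|\omega|^2=|h|^2+|p|^2.
\label{Einstein}
\end{equation}
A metric with a parallel spinor is Ricci-flat. Squaring the Dirac operator in (\ref{Dirac}) then gives $\nabla_n\nabla_ny=\nabla_n\nabla_nk=0$. As $y$ and $k$ are divergence-free, the closed forms $h$ and $\omega$ are also co-closed. Moreover
\[
\tfrac12\triangle|y|^2=|h|^2+|(\nabla y)_s|^2,\qquad |p|^2=|q|^2=|\omega|^2+|(\nabla y)_s|^2,
\]
so (\ref{Einstein}) holds.

For the R-R fields we use two identities. A closed and co-closed two-form $b$ obeys $\gamma_m\gamma_l\nabla_mb_{ln}=-2\nabla_n\hat b$. On a Ricci-flat space $\gamma_m[\nabla_m,\nabla_n]$ annihilates spinors, and therefore
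\[
\gamma_m\gamma_l(\nabla_m\nabla_ny_l)\chi_i=\nabla_n\slashed\nabla(T_iy)=-4(\nabla_n\hat h)\chi_i .
\]
With $q=h+\omega-\nabla y$ and $q^t=h-\omega-\nabla y$, these give
\[
(\slashed\nabla p)\gamma_n\chi_2=2\nabla_n(\hat h-\hat\omega)\chi_1=0,\qquad
(\slashed\nabla p^t)\gamma_n\chi_1=2\nabla_n(\hat h+\hat\omega)\chi_2=0 .
\]
The spinors $\gamma_n\chi_i$ span $S_+$, so $\slashed\nabla\hat f$ and $\slashed\nabla\Theta$ vanish on $S_+$. Since ${\rm Hom}(S_+,S_-)\cong\Lambda^1\oplus\Lambda^3$, the form $f$ is closed and co-closed. The Clifford element $\slashed\nabla\Theta$ vanishes on $S_-$ as well, so $d\xi=0$. We have proved the following.

\begin{theorem}\label{T1}
A null-flux wave admits an extra Killing spinor if and only if, locally and up to $SL(2,\RR)$, it is obtained as follows. Take a Riemannian eight-metric $g$ with parallel unit spinors $\chi_1,\chi_2\in S_-$, possibly equal. Take any two sections $\Phi_1,\Phi_2$ of $S_+$ with $\slashed\nabla\Phi_i=0$, and put
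\[
y=\tfrac12(T_2^t\Phi_2+T_1^t\Phi_1),\qquad k=\tfrac12(T_2^t\Phi_2-T_1^t\Phi_1).
\]
The scalars are constant, the metric and $H_3$ are given by (\ref{intro}), and the R-R fluxes by
\[
\hat f+\Theta=T_1\big[(\nabla k)_a-(\nabla y)_s\big]T_2^t .
\]
Every such configuration satisfies the Bianchi identities and the field equations.
\end{theorem}

We now specialise to metrics of the form (\ref{pp}), still with all fluxes. Their curvature two-form vanishes on pairs of vectors orthogonal to $\ell$. For (\ref{metric}), these components are the curvature of $g$ and $\nabla\omega$. Hence $g$ is flat and $\omega$ is constant, and after a shift of $v$ we have $k=\omega x$. In the coordinates $X=e^{u\omega}x$ the metric is
\begin{equation}
ds^2=2\,du\,dv-\big(|y(x)|^2+|\omega x|^2\big)du^2+dX^mdX^m,\qquad x=e^{-u\omega}X .
\label{rot}
\end{equation}
Thus every such pp-wave with an extra Killing spinor rotates rigidly, together with its fluxes. It is determined by $\chi_1,\chi_2,\omega$ and a solution $y$ of the linear system (\ref{inst}).

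By (\ref{hq}), the fluxes are independent of $x$ exactly when $Y=\nabla y$ is constant. A constant term in $y$ adds only terms of degree at most one to $H$. These are removed by a $u$-dependent translation and a shift of $v$, as in \cite{S}. The background is then a plane wave, with $H=A_{mn}(u)X^mX^n$.

Combined with (\ref{alg}), this gives all IIB plane waves with $N>16$, up to $SL(2,\RR)$. \emph{Choose unit spinors $\chi_1,\chi_2$, any $\Theta$, and any $h,f$ obeying the linear condition (\ref{E4}). There is exactly one plane wave which has these fluxes and this extra Killing spinor at $u=0$. Its fluxes at time $u$ are obtained by the rotation $e^{u\omega}$, and}
\begin{equation}
\omega=q_a,\qquad Y=h-q_s,\qquad A(u)=e^{u\omega}\big(\omega^2-Y^tY\big)e^{-u\omega}.
\label{plane}
\end{equation}

\section{Counting Killing spinors for five-form flux}

In this section the background is (\ref{pp}), and $x$ denotes its transverse coordinates. Put $\chi=\chi_1-i\chi_2$ and $\Psi=\Psi_1-i\Psi_2$. Equations (\ref{E1})--(\ref{E4}), with $k=h=f=0$, say that $\chi$ is constant and
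\begin{equation}
\partial_m\Psi=i\Theta\gamma_m\chi,\qquad\dot\Psi+i\Theta\Psi=\tfrac12T_\chi\nabla H .
\label{five}
\end{equation}
Let $E\subset S_-\otimes\CC$ be the space of those $\chi$ for which (\ref{five}) has a solution, and let $r=\dim_\CC E$. There are $2r$ real extra Killing spinors.

We use the following standard form of triality \cite{Harvey}. Let $\eta_0,\dots,\eta_7$ be an orthonormal basis of $S_-$, and identify $S_+$ with $\RR^8$ by $T_{\eta_0}$. For $\eta\perp\eta_0$, the map $T_\eta$ becomes an antisymmetric matrix $L_\eta$ with $L_\eta^2=-|\eta|^2$. We write $L_a=L_{\eta_a}$ and $L_{ab\cdots}=L_aL_b\cdots$. Then $L_{1\cdots7}=\pm1$, and the $L_{abc}$ with $a<b<c$ are a basis of the traceless symmetric matrices. Such a matrix $t$ is thus a three-form on $\eta_0^\perp$, and
\begin{equation}
[L_\eta,t]=2\,\eta\wedge t,\qquad\{L_\eta,t\}=-2\,\iota_\eta t .
\label{Cl}
\end{equation}
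The $L_{ab}$ span the stabiliser $\mathfrak{spin}(7)$ of $\eta_0$.

\subsection{The case of $x$-dependent flux}

Suppose that $\partial_l\Theta\neq0$ at some point. By (\ref{five}), $\partial_l\Theta\,\gamma_m\chi$ is symmetric in $l,m$ for every $\chi\in E$. This is a real condition. If $r\ge3$, it therefore holds for three orthonormal real spinors $\eta_0,\eta_1,\eta_2$.

At the given point, define $B(x,y,z)=\langle z,(x^l\partial_l\Theta)y\rangle$ for $x,y,z\in\RR^8$. The condition for $\eta_0$ and the symmetry of $\Theta$ make $B$ totally symmetric. The conditions for $\eta_1,\eta_2$ then allow $L_1$ and $L_2$ to be moved between any two arguments. Hence
\[
B(L_1L_2x,y,z)=B(x,L_1y,L_2z)=B(L_2L_1x,y,z).
\]
Since $L_1$ and $L_2$ anticommute, $B=0$. This contradiction shows that $r\le2$.

A standard Killing spinor has $\partial_m\Psi=0$, so (\ref{five}) gives $(\partial_l\Theta)\Psi=0$. A non-zero traceless symmetric matrix has rank at least two. There are thus at most six complex standard Killing spinors, and $N\le2(6+2)=16$.

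\subsection{The case of constant flux}

If $\Theta$ is independent of $x$ and $r\geq1$, section 3 shows that the background is a plane wave. It has sixteen standard Killing spinors, so $N=16+2r$. With $\CA=-A$, (\ref{five}) shows that $\chi\in E$ if and only if
\begin{equation}
(\Theta^2-i\dot\Theta)T_\chi=T_\chi\CA\qquad\mbox{for all }u.
\label{pw}
\end{equation}
Any non-zero $\chi$ can be multiplied by a complex number so that $\chi_1,\chi_2$ are unit spinors. Condition (\ref{E4}) is empty, so by (\ref{plane}) the general solution has arbitrary $\chi$ and arbitrary $\Theta=\Theta(0)$:
\begin{equation}
\begin{aligned}
&\omega=\tfrac12\big(T_1^t\Theta T_2-T_2^t\Theta T_1\big),\qquad
\Theta(u)=e^{u\hat\omega}\,\Theta\,e^{-u\hat\omega},\\
&\CA(u)=\tfrac12\,e^{u\omega}\big(T_1^t\Theta^2T_1+T_2^t\Theta^2T_2\big)e^{-u\omega}.
\end{aligned}
\label{family}
\end{equation}
By (\ref{alg}), $\hat\omega\chi=0$.

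Suppose first that $\dot\Theta=0$. Then (\ref{pw}) is real, and we may take $\eta_0\in E$, so that $\CA=\Theta^2$ is constant. Let $t$ be the traceless part of $\Theta^2$. By (\ref{Cl}), $E$ is spanned by $\eta_0$ and by the $\eta\perp\eta_0$ with $\eta\wedge t=0$. A non-zero three-form with two independent linear factors is decomposable, and then it has three. So $r$ is 1, 2, 4 or 8.

The value $r=8$ means $t=0$, which is flat space or the wave of \cite{BFHP}. For $r=4$ we may take $t\propto L_{123}$. Then $\Theta^2$ has two eigenvalues $\mu_1^2>\mu_2^2$, each of multiplicity four. The condition $\tr\Theta=0$ leaves only the spectra
\begin{equation}
(\mu_1,\mu_1,-\mu_1,-\mu_1,\mu_2,\mu_2,-\mu_2,-\mu_2),\qquad
\mu_2\,(2,2,2,-2,-1,-1,-1,-1).
\label{spec}
\end{equation}
The elements of $Spin(8)$ rotating $\eta_0,\dots,\eta_3$ and $\eta_4,\dots,\eta_7$ separately preserve $\CA$ and $\Theta^2$. They form a twelve-dimensional group, and so act as $SO(4)\times SO(4)$ on the eigenspaces of $\Theta^2$. The spectrum therefore determines the background. The spectra (\ref{spec}) are those of the two families with 24 supersymmetries in \cite{S}.

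\subsection{The case of rotating flux}

Suppose now that $\dot\Theta\ne0$. If $r\ge2$, then $E$ contains a null spinor, so it is enough to study (\ref{family}) with $\chi=\eta_0-i\eta_1$. Put $J=L_1$. Write $\Theta=\Theta_0+\Theta_1$, where $\Theta_0$ commutes and $\Theta_1$ anticommutes with $J$. At $u=0$, (\ref{family}) gives
\[
\omega=J\Theta_0,\qquad\CA=\Theta_0^2+\Theta_1^2,\qquad\Theta^2=\CA+C,\qquad\dot\Theta=JC,
\]
with $C=\{\Theta_0,\Theta_1\}$. As the rotation is rigid, $C\neq0$.

Let $E_0$ be the space of solutions of (\ref{pw}) at $u=0$. Modulo $\chi$, an element of $E_0$ is $\frac\alpha2\bar\chi+\zeta$ with $\zeta\perp\eta_0,\eta_1$. In a unitary basis of the $+i$ eigenspace of $J$, followed by its conjugate,
\[
\CA=\begin{pmatrix}a&0\\0&\bar a\end{pmatrix},\qquad
C=\begin{pmatrix}0&c\\\bar c&0\end{pmatrix},\qquad
L_\zeta=\begin{pmatrix}0&\lambda'\\\lambda&0\end{pmatrix}.
\]
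Here $a$ is hermitian and $c\ne0$ is symmetric. The maps $\zeta\mapsto\lambda$ and $\zeta\mapsto\lambda'$ are isomorphisms onto the antisymmetric $4\times4$ matrices, and $\lambda\lambda'=-\zeta\cdot\zeta$. Since $\Theta^2-i\dot\Theta=\CA+C(1+iJ)$, equation (\ref{pw}) becomes
\begin{equation}
c\lambda=0,\qquad\bar a\lambda=\lambda a,\qquad a\lambda'-\lambda'\bar a=-2\alpha c.
\label{blocks}
\end{equation}

If $\zeta=0$ then $\alpha=0$, so a solution is determined by $\lambda$. If $\zeta\ne0$, the first equation makes $\lambda$ singular. We can then choose the basis so that only $\lambda_{12}=-\lambda_{21}$ and $\lambda'_{34}=-\lambda'_{43}$ are non-zero. The first equation says that $c$ is supported in the $34$ block. The second says that $a$ is block diagonal and scalar in the $12$ block, so we may take $a={\rm diag}(a_1,a_1,a_3,a_4)$. The third reads
\[
(a_3-a_4)\lambda'_{34}=-2\alpha c_{34},\qquad \alpha c_{33}=\alpha c_{44}=0 .
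\]
There are two possibilities:
\begin{itemize}
\item[(I)] $\alpha=0$ and $a_3=a_4$;
\item[(II)] $\alpha\ne0$, $a_3\ne a_4$, $c_{33}=c_{44}=0$ and $c_{34}\ne0$.
\end{itemize}

If $c$ has rank one, we are in case (I), and we claim that $a_1\neq a_3$. Otherwise $\Theta^2$ would have eigenvalues $a_1\pm\kappa$ with $0<\kappa\le a_1$, and $a_1$ six times. Six eigenvalues of $\Theta$ would add up to an even multiple of $\sqrt{a_1}$. The sum of the other two, $\pm\sqrt{a_1+\kappa}\pm\sqrt{a_1-\kappa}$, has modulus strictly between $0$ and $2\sqrt{a_1}$. This contradicts $\tr\Theta=0$.

It follows that the $34$ plane is determined by the background. It is the image of $c$ if $c$ has rank two, and the eigenspace of $a$ containing this image if $c$ has rank one. So $\lambda$ is unique up to scale, and $\dim E_0\le2$.

By (\ref{family}), a spinor lies in $E$ exactly when its orbit under $e^{-u\hat\omega}$ stays in $E_0$. Hence $r=2$ if and only if $E_0$ is two-dimensional and $\hat\omega$-invariant. Let $\theta$ be the upper block of $\Theta_0$. The operator $\hat\omega$ annihilates $\chi$ and $\bar\chi$, and sends $\lambda$ to $-i(\bar\theta\lambda+\lambda\theta)$. Invariance therefore means that $\theta$ preserves the $12$ and $34$ planes and, in case (II), that $\theta_{11}+\theta_{22}=0$.

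Let $V_1,V_2\subset\RR^8$ be the real four-planes underlying the $12$ and $34$ planes, and suppose that $r=2$. We know that $\Theta^2=a_1$ on $V_1$ and that $\Theta_0$ preserves $V_1$. The block of $\Theta$ mapping $V_1$ to $V_2$ thus anticommutes with $J$, and it commutes with $\Theta^2$. If it were non-zero, its image would contain a complex line on which $\Theta^2=a_1$. Then $c$ would have rank one and $a_3=a_1$, which was excluded. So $\Theta$ preserves $V_1$ and $V_2$.

Finally, let $\Sigma$ be the traceless part of $\Theta^2$ on $V_2$. The condition $a_3=a_4$ says that $\Sigma$ anticommutes with $J$. For $a_3\neq a_4$, the condition $c_{33}=c_{44}=0$ says that $\Sigma^2$ is scalar. Conversely, a splitting with these properties, and with the trace condition in case (II), gives an $\hat\omega$-invariant solution of (\ref{blocks}). The results of this section can now be collected.

\begin{theorem}\label{T2}
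Let a background (\ref{pp}) have an extra Killing spinor. If $\xi$ depends on $x$, it has at most four real extra Killing spinors and $N\le16$. Otherwise it is one of the plane waves (\ref{family}), and $N$ is as follows.
\begin{enumerate}
\item Let $\dot\xi=0$, and let $t$ be the three-form of section 4.2. Then $N=32$ if $t=0$; $N=24$ if $t\ne0$ is decomposable; $N=20$ if $t$ has a linear factor but is not decomposable; and $N=18$ otherwise.
\item Let $\dot\xi\ne0$. Then $N$ is $18$ or $20$. It is $20$ if and only if the wave arises from some $\chi=\eta_0-i\eta_1$ for which $\RR^8$ is an orthogonal sum $V_1\oplus V_2$ of four-planes invariant under $J$ and $\Theta$, with $\Theta^2$ scalar on $V_1$, and with either
\begin{itemize}
\item[{\rm (I)}] $\Sigma J=-J\Sigma$, or
\item[{\rm (II)}] $\Sigma^2$ scalar and $\tr\Theta|_{V_1}=0$.
\end{itemize}
\end{enumerate}
In particular, more than four extra Killing spinors force a static plane wave, and $N=22$ and $N=26$ do not occur.
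\end{theorem}

\section{Explicit backgrounds}

We first consider the plane waves (\ref{family}). If $\Theta^2$ has simple spectrum, Theorem \ref{T2} gives $N=18$, because $r\geq2$ always forces a multiple eigenvalue. The wave then determines $\chi$ up to a complex factor. The pairs $(\Theta,[\chi])$ form a space of dimension $35+14$, on which $Spin(8)$ acts with finite generic stabiliser. So the waves with 18 supersymmetries form a family with $49-28=21$ parameters, including the overall scale. Real $\chi$ gives a static subfamily with 14 parameters, which contains the seven-parameter family of \cite{S}.

For a rotating wave with $N=20$, use complex coordinates $z_1,\dots,z_4$ for $J$ and take
\[
\Theta z=\big(0,\ 0,\ \mu z_3+\nu(\bar z_3+\bar z_4),\ -\mu z_4+\nu(\bar z_3+\bar z_4)\big),
\]
with $\mu,\nu$ real and non-zero. In the $34$ block, the traceless part of $a$ is $2\nu^2\sigma_1$ and $c=2\mu\nu\sigma_3$. These anticommute, so $\Sigma^2$ is scalar and (II) holds. The metric is given by
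\begin{equation}
H=-\mu^2\big(|z_3|^2+|z_4|^2\big)-2\nu^2\big|e^{-i\mu u}z_3+e^{i\mu u}z_4\big|^2 .
\end{equation}
The constancy of $A$ and $\xi$ in \cite{S} is thus a consequence of the projector ansatz, as it is in eleven dimensions \cite{BMO}.

Next we list all five-form solutions (\ref{pp}) with an extra Killing spinor, in the rotating coordinates of (\ref{rot}). The condition $h=0$ gives $y=\nabla W$, and (\ref{inst}) becomes $\triangle W=0$ and $\hat\omega\chi_i=0$. Write $\chi_1=\eta_0$ and $\chi_2=\cos\beta\,\eta_0+\sin\beta\,\eta_1$. Then
\[
p=(\omega-\nabla\nabla W)\,e^{-\beta J},
\]
and $F_3=0$ means that this matrix is symmetric. If $\sin\beta=0$, we find $\omega=0$ with $W$ any harmonic function. These are the $(1,1)$ solutions of \cite{MM}. Otherwise $\omega\in\mathfrak{su}(4)$, and the part of $\nabla\nabla W$ commuting with $J$ must equal $\cot\beta\,J\omega$. Hence
\begin{equation}
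W=\tfrac12\cot\beta\;x\cdot J\omega x+{\rm Re}\,{\cal W}(z),
\label{W}
\end{equation}
where $\omega\in\mathfrak{su}(4)$ and the holomorphic function ${\cal W}$ are arbitrary. The $(2,2)$ solutions of \cite{MM} are obtained when $d{\cal W}$ is invariant under the rotation. No such invariance is needed for one complex extra Killing spinor.

The case $\beta=\pi/2$, $\omega=0$, ${\cal W}=z_1^3$ attains both bounds of section 4.1. The background is unchanged under $(\chi_2,W)\to(-\chi_2,-W)$, so $r=2$. The six constant spinors in the kernel of $\Theta$ are standard Killing spinors, so $N=16$.

The NS-NS flux may also depend on $x$. For any harmonic function $U$ on $\RR^8$, take $y=J\nabla U$, $\omega=0$, and $\chi_1,\chi_2$ in the plane of $\eta_0,\eta_1$. Then $\dv y=0$ and $h\in\mathfrak{su}(4)$, so (\ref{inst}) holds. This gives a supersymmetric pp-wave with $H=-|\nabla U|^2$ and $H_3=d(J\nabla U)\wedge du$.

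Finally, three-form flux allows values of $N$ which Theorem \ref{T2} excludes. Take a plane wave with $k=h=0$, constant $p$ with $\hat f\eta_0=0$, and $A=-pp^t$. It obeys (\ref{Einstein}). Equations (\ref{E1})--(\ref{E4}) reduce to separate conditions on the constant spinors $\chi_1$ and $\chi_2$:
\[
\hat f\chi_1=\hat f\chi_2=0,\qquad pp^tT_1=T_1pp^t,\qquad p^tp\,T_2=T_2\,pp^t .
\]
The traceless parts of $pp^t$ and $p^tp$ are $s+\delta$ and $s-\delta$, where $s$ is the traceless part of $\Theta^2-\hat f^2$ and $\delta=[\hat f,\Theta]$. Write a spinor as $c_0\eta_0+\eta$ with $\eta\perp\eta_0$. By (\ref{T}) it is annihilated by $\hat f$ when $[\hat f,L_\eta]=0$. By (\ref{Cl}) the other conditions are
\begin{equation}
\eta\wedge(s+\delta)=0\ \ \mbox{for }\chi_1,\qquad\quad
\iota_\eta\delta=0,\quad c_0\delta+\eta\wedge s=0\ \ \mbox{for }\chi_2 .
\label{count}
\end{equation}
Here a four-form is identified with its dual three-form by $L_{1\cdots7}=\pm1$.

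The table gives three choices, with $\mu\nu\neq0$. The rows for $s$ and $\delta$ list the $L_{abc}$ that occur with non-zero coefficient. The solutions of (\ref{count}) in $\ker\hat f$ can be read off from these rows, whatever the signs of the coefficients.
\[
\begin{array}{c|c|c|c}
\hat f/\nu&L_{23}+L_{45}+L_{67}&L_{45}+L_{67}&L_{67}\\
\Theta/\mu&L_{246}+L_{123}&L_{134}+L_{156}&L_{126}\\ \hline
\ker\hat f&\eta_0,\eta_1&\eta_0,\dots,\eta_3&\eta_0,\dots,\eta_5\\
s&123,\ 145,\ 167,\ 257&123,\ 127&\mbox{none}\\
\delta&346,\ 256,\ 247&135,\ 146,\ 157&127\\ \hline
\chi_1&\eta_0&\eta_0,\eta_1&\eta_0,\eta_1,\eta_2\\
\chi_2&\mbox{none}&\eta_2&\eta_3,\eta_4,\eta_5\\ \hline
N&17&19&22
\end{array}
\]
Setting $\mu=0$ in the last column gives $N=28$, in agreement with \cite{BR}.

\section{Summary and Discussions}

We have found the general IIB wave with a parallel null vector, null fluxes and an extra Killing spinor. Once the transverse metric is chosen, the only equation to be solved is the free Dirac equation. By (\ref{inst}), this says that $y-k$ and $y+k$ are abelian $Spin(7)$ instantons, for the structures defined by $\chi_1$ and $\chi_2$. For plane waves only the algebraic dilatino condition remains.

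For the five-form backgrounds (\ref{pp}), the assumption of non-harmonic spinors can be replaced by either of two sharp numerical conditions: $N>16$, or more than four extra Killing spinors. The possible values $N>16$ are exactly 18, 20, 24 and 32, and rotation occurs only for the first two.

With three-form flux, (\ref{plane}) parametrises all plane waves with $N>16$, but we have not divided this family according to $N$. In particular, we do not decide whether $N=21$ occurs. Global questions are also left open. It would be interesting to know whether IIA and eleven-dimensional waves with an extra Killing spinor reduce to a linear problem in the same way.

\end{document}
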